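\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\epi}{\mathbf{e}}
\newcommand{\tp}{{}^t}
\newcommand{\Nev}{N^{\mathrm{ev}}}
\newcommand{\Nod}{N^{\mathrm{od}}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newenvironment{smatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

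\title[Recursion formulas for ramified Siegel series]
{An elementary proof of the recursion formulas for ramified Siegel series
of an odd prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We give a short local proof of Gunji's recursion
formula for the $U(p)$-characteristic ramified Siegel series, in every degree
and for both the trivial and the quadratic character. One term of the formula
is the value of the series at a degenerate matrix, and the other is found by
completing a square. No functional equation, and no earlier formula for Siegel
series, is used.
\end{abstract}

\maketitle

\section{Introduction}

The non-degenerate Fourier coefficients of a Siegel Eisenstein series are Euler
products, whose factors are the \emph{Siegel series}. In level one, Katsurada
\cite{Kat} determined these factors by a recursion on the degree. He compared
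the series at a matrix $N=N_0\perp t$ with the series at $N'=N_0\perp p^2t$,
obtained a second such relation from the functional equation $s\mapsto n+1-s$,
and eliminated $N'$. The first relation was later derived by counting lattices
(\cite{CY}), and there are local proofs of the functional equation
(\cite{Ik2}; see also \cite{FE}).

For level $p$ and a trivial or quadratic character $\psi$, there are $n+1$
Eisenstein series of degree $n$, one for each cusp $w_0,\dots,w_n$. Their Euler
$p$-factors $S_n^{w_j}(\psi,N,s)$ are the \emph{ramified Siegel series}. Gunji
\cite{Gu2} discovered that the linear combinations $S_n^{(\nu)}(\psi,N,s)$
belonging to the eigenfunctions of the Hecke operator $U(p)$ satisfy a two-term
recursion. His proof, the only one known to us, follows Katsurada's plan. The
functional equation is extracted from that of the Eisenstein series of level
$p$ (\cite{Gu1}), with the help of the functional equations at the other primes
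and of confluent hypergeometric functions (\cite{Shi}). The relation between $N$
and $N'$ is deduced from Katsurada's results if $\psi$ is trivial. If $\psi$ is
quadratic, it is a theorem of Watanabe (see \cite{Wat2} and
\cite[\S4.2]{Gu2}), which rests on his closed formula \cite{Wat1} and hence on
the method of Sato and Hironaka \cite{SH}.

\bigskip

In this paper we compare $N$ with the degenerate matrix $N_0\perp0$ instead of
$N'$. We prove
\begin{align}
S_n^{(\nu)}(\psi,N_0\perp0,s)
 &=\frac{1-p^{\nu+1-2s}}{1-p^{n+1-2s}}\,S_{n-1}^{(\nu-1)}(\psi,N_0,s-1),
 \label{first}\\
S_n^{(\nu)}(\psi,N,s)-S_n^{(\nu)}(\psi,N_0\perp0,s)
 &=J(N)\,S_{n-1}^{(\nu)}(\psi,N_0,s), \label{second}
\end{align}
where $J(N)$ is an integral in one variable. The recursion is the sum of these
identities. The first holds because integration over the last row and column
commutes with $U(p)$. In the second, the integrand vanishes unless the last
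diagonal entry is large, and then we can complete the square. Apart from the
definitions, we need only the diagonalization of symmetric matrices over
$\Z_p$, quadratic Gauss sums and the Hilbert symbol. The two characters are
treated together.

The individual steps have precedents. The analogue of \eqref{first} in level one
is classical (Kitaoka \cite{Ki}), and the operator we use for it is a standard
intertwining integral. Completing the square is the usual way to compute
Fourier--Jacobi coefficients of Eisenstein series (cf.\ \cite{Ik1}). Integrals
of products of Gauss sums, like $J(N)$, occur in Yang's computation of local
densities \cite{Ya}. The limit $t\to0$ is studied in the Hermitian case by Chen
\cite{Ch}. Lemma \ref{lem_U} is the computation of \cite[\S2.4]{Gu1} (cf.\
\cite{Wal}), which we redo in our setting.

\bigskip

We now state the theorem. For $M=\diag(m_1,\dots,m_l)\in\GL_l(\Q_p)$ put
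$D_M=(-4)^{[l/2]}\det M$ and $d_p(M)=\ord_pD_M$. If $l$ is odd, put
\[
\zeta_p(M)=\bigl(\det M,(-1)^{\frac{l-1}2}\det M\bigr)_p\prod_{i\le j}(m_i,m_j)_p .
\]
Let $n\ge1$, and let $t_i=\alpha_ip^{u_i}$ with $\alpha_i\in\Z_p^\times$ and
$0\le u_1\le\dots\le u_n$. Set
\[
N=\diag(t_1,\dots,t_n),\qquad N_0=\diag(t_1,\dots,t_{n-1}).
\]
Of these two matrices, let $\Nev$ be the one of even size and $\Nod$ the one of
odd size. Let $(p_\psi,\ve_\psi)$ be $(1,1)$ for the trivial character
$\psi=\chi_0$, and $(-p,\ve_p)$ for the quadratic character $\psi=\chi_p$.
Define
\begin{gather*}
\sigma=\ve_\psi\,\psi(D_{\Nod})\,\zeta_p(\Nod),\qquad \Delta=p_\psi D_{\Nev},\\
(a,\xi)=\begin{cases}(0,\chi_p(\Delta))&\text{if $\ord_p\Delta$ is even,}\\
(1,0)&\text{if $\ord_p\Delta$ is odd.}\end{cases}
\end{gather*}
For even $n$ put
\[
H_n(\psi,N,s)=\sigma\,p^{\frac12d_p(N_0)+(\frac{n+1}2-s)(u_n+2-a)}\,
\frac{(1-p^{n-2s})(1-\xi p^{s-\frac n2-1})}{1-\xi p^{\frac n2-s}},
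\]
and for odd $n$ put
\[
H_n(\psi,N,s)=-\sigma\,p^{\frac12d_p(N)+(\frac n2-s)(u_n+2-a)}\,
\frac{(1-p^{n+1-2s})(1-\xi p^{s-\frac{n-1}2})}{1-\xi p^{\frac{n+1}2-s}}.
\]
These are the four functions $H_n$ of \cite{Gu2}. Indeed $-p$ and $\chi_p(-1)p$
differ by a square in $\Q_p$, so that in the notation of that paper
\[
(\sigma,a,\xi)=\begin{cases}
\bigl(\zeta_p(\Nod),\ a_{\Nev},\ \chi_{\Nev}(p)\bigr)&\text{if $\psi=\chi_0$,}\\
\bigl(\ve_p\eta_p(\Nod),\ 1-a_{\Nev},\ \chi^*_{\Nev}(p)\bigr)&\text{if $\psi=\chi_p$.}
\end{cases}
\]

\begin{theorem}[{Gunji \cite[Theorem 1.1]{Gu2}}]\label{main}
For $\psi=\chi_0$ or $\chi_p$ and $0\le\nu\le n$,
\[
S_n^{(\nu)}(\psi,N,s)=\frac{1-p^{\nu+1-2s}}{1-p^{n+1-2s}}S_{n-1}^{(\nu-1)}(\psi,N_0,s-1)
-\frac{H_n(\psi,N,s)}{1-p^{n+1-2s}}S_{n-1}^{(\nu)}(\psi,N_0,s)
\]
as rational functions of $p^{-s}$. Here $S_0^{(0)}=1$ and
$S_{n-1}^{(-1)}=S_{n-1}^{(n)}=0$.
\end{theorem}

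Section \ref{sec_def} contains the definitions and two lemmas. We prove
\eqref{first} in section \ref{sec_deg}. In section \ref{sec_rec} we prove
\eqref{second} and evaluate $J(N)$, which completes the proof. Section
\ref{sec_ex} gives examples, among them Katsurada's recursion for odd $p$.

\begin{notation}
The prime $p$ is odd, $|p|=p^{-1}$, and $(\,\cdot\,,\cdot\,)_p$ is the Hilbert
symbol. We put $\ve_p=1$ if $p\equiv1\bmod4$ and $\ve_p=\sqrt{-1}$ otherwise.
The characters $\chi_0$ and $\chi_p$ modulo $p$ are extended from $\Z_p^\times$
to $\Q_p^\times$ by giving them \emph{the value $1$ at $p$}, and
$\omega_s(x)=\psi(x)|x|^{-s}$. For a square matrix $R$ over $\Q_p$, let
$\epi(R)=\exp(2\pi\sqrt{-1}\{\Tr R\})$, where $\{\,\cdot\,\}$ is the $p$-adic
fractional part. We write $R[G]=\tp GRG$, and $A\perp B$ for a block diagonal
matrix. The empty matrix has determinant $1$. Haar measures give volume $1$ to
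the integral vectors or matrices. For $y\in\Q_p^m$ let
$\mu(y)=\max(1,|y_1|,\dots,|y_m|)$. Then for $\re c<-m$,
\begin{equation}\label{mu}
\int_{\Q_p^m}\mu(y)^c\,dy=1+(1-p^{-m})\sum_{k\ge1}p^{k(m+c)}=\frac{1-p^c}{1-p^{m+c}}.
\end{equation}
\end{notation}

\section{Siegel series of level $p$}\label{sec_def}

\subsection{Ramified Siegel series}

Let $K_n$ be the group of all
$\kappa=\begin{smatrix}*&*\\C_\kappa&D_\kappa\end{smatrix}\in\Sp(n,\Z_p)$ with
$C_\kappa\equiv0\bmod p$. Consider the pairs $(C,D)\in M_{n,2n}(\Q_p)$ of rank
$n$ such that $C\,\tp D$ is symmetric. The group $\GL_n(\Q_p)$ acts on them from
the left and $K_n$ from the right. The orbits correspond to the cusps $w_j$, and
are represented by
\[
v_j=(0_{n-j}\perp1_j,\ 1_{n-j}\perp0_j)\qquad(0\le j\le n).
\]
For $b=(b_0,\dots,b_n)\in\C^{n+1}$ we define a function $F$ on pairs and a
function $f=f_{b,s}$ on $\Sym^n(\Q_p)$ by
\begin{equation}\label{defF}
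F(gv_j\kappa)=\omega_s(\det g)\,\psi(\det D_\kappa)\,b_j,\qquad f(R)=F(1_n,R).
\end{equation}
This is well defined because $\psi^2=1$. In fact, if $gv_j=v_j\kappa$, then
$g\in\GL_n(\Z_p)$, and comparing blocks modulo $p$ gives
$\det g\equiv(\det g')^2\det D_\kappa$, where $g'$ is the lower right block of
$g$ of size $j$. For $M\in\Sym^n(\Z_p)$ put
\[
S_n(f,M)=\int_{\Sym^n(\Q_p)}f(R)\,\epi(MR)\,dR .
\]

\begin{definition}
The \emph{ramified Siegel series} $S_n^{w_j}(\psi,M,s)$ is $S_n(f_{b,s},M)$,
where $b_j=1$ and the other entries of $b$ are zero.
\end{definition}

This is the definition of \cite[\S2.1]{Gu2}. To see this, write $R=C^{-1}D$ with
$(C,D)$ integral and co-prime and with $\delta(R)=\det C$ a power of $p$. Then
$f(R)=F(C,D)\delta(R)^{-s}$, and for the above $b$ the factor $F(C,D)$ is the
sign denoted there by $\widetilde\psi_{w_j}(R)$, extended by zero.

Since $\delta(R)R$ is integral, at most $p^{kn(n+1)/2}$ classes modulo
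$\Sym^n(\Z_p)$ have $\delta(R)=p^k$. We assume from now on that
$\re s>n(n+1)/2+1$. Then all sums and integrals below converge absolutely.

We use the same letters $F$ and $f$ for the functions defined by
$(b_0,\dots,b_l)$ in each size $l\le n$. The standard embedding
$K_l\subset K_{m+l}$ shows that
\begin{equation}\label{stable}
F(0_m\perp C,\ 1_m\perp D)=F(C,D).
\end{equation}
Taking $C_\kappa=0$ in \eqref{defF}, we also find
\begin{equation}\label{inv}
f(R[G]+R')=f(R)\qquad\bigl(G\in\GL_l(\Z_p),\ R'\in\Sym^l(\Z_p)\bigr).
\end{equation}
Call a symmetric matrix $A$ \emph{polar} if it is invertible and all entries of
$A^{-1}$ lie in $p\Z_p$. The next lemma, a form of the Iwasawa decomposition,
removes a polar block.

\begin{lemma}\label{lem_block}
Let $A$ be polar of size $m$, $B\in\Sym^l(\Q_p)$ and $Y\in M_{m,l}(\Q_p)$. Let
$T\in\GL_l(\Q_p)$ be such that $\begin{smatrix}-YT\\T\end{smatrix}$ forms the
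last $l$ columns of some $G\in\GL_{m+l}(\Z_p)$. Then
\[
f\begin{pmatrix}A&AY\\ \tp YA&A[Y]+B\end{pmatrix}
=\omega_s(\det A)\,|\det T|^{2s}f(B[T]).
\]
If $Y$ is integral, we may take $T=1_l$.
\end{lemma}

\begin{proof}
The matrix on the left is $R=(A\perp B)[h]$ with
$h=\begin{smatrix}1&Y\\0&1\end{smatrix}$. We have
\[
(1,R)\begin{pmatrix}1&0\\(-A^{-1})\perp0_l&1\end{pmatrix}
=\tp h\,(A\perp1_l)\cdot\bigl((0_m\perp1_l)\,\tp h^{-1},\ (1_m\perp B)\,h\bigr),
\]
and the square matrix on the left lies in $K_{m+l}$. By the choice of $G$ we can
write $hG=\begin{smatrix}T'&0\\Z&T\end{smatrix}$. Hence right multiplication by
$\tp G^{-1}\perp G\in K_{m+l}$ takes the last pair in the display to
\[
\begin{pmatrix}T'&0\\BZ&\tp T^{-1}\end{pmatrix}\cdot
\bigl(0_m\perp1_l,\ 1_m\perp B[T]\bigr).
\]
The first factor has determinant $\det G\,(\det T)^{-2}$. Now apply
\eqref{defF} and \eqref{stable}; the two factors $\psi(\det G)$ cancel.
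\end{proof}

In particular, for polar $A$,
\begin{equation}\label{values}
f_{b,s}(A\perp0_j)=\omega_s(\det A)\,b_j .
\end{equation}
As $p$ is odd, every symmetric matrix can be diagonalized over $\Z_p$, so the
operations in \eqref{inv} bring it to the form $A\perp0_j$. Thus $f_{b,s}$ is
characterized by \eqref{inv} and \eqref{values}. We denote by $V_n(s)$ the
$(n+1)$-dimensional space of these functions on
$\Sym^n(\Q_p)/\Sym^n(\Z_p)$.

\subsection{$U(p)$-eigenfunctions}

For $i\le j$ put
\[
m_{ij}=p^{is-j(j+1)/2}\sum_B\psi(\det B'),
\]
where $B$ runs over the matrices of rank $j-i$ in $\Sym^j(\Z/p)$, and $B'$ is
chosen so that $B$ is equivalent to $B'\perp0_i$. Put $m_{ij}=0$ for $i>j$. Up to
a scalar, $(m_{ij})$ is the matrix of $U(p)$ on the Eisenstein series
(\cite[\S2.4]{Gu1}, where our $s$ is written $2s$). It is the matrix
$(m_\psi(s)_{ij})$ used in \cite[\S2.2]{Gu2} to make the following definition.
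Its diagonal entries $p^{js-j(j+1)/2}$, $0\le j\le n$, are distinct.

\begin{definition}
Let $b$ be the left eigenvector of $(m_{ij})$ with $b_j=0$ for $j<\nu$ and
$b_\nu=1$, and put $f_s^{(\nu)}=f_{b,s}$. The \emph{$U(p)$-characteristic
ramified Siegel series} is
\[
S_n^{(\nu)}(\psi,M,s)=\sum_{j=\nu}^nb_j\,S_n^{w_j}(\psi,M,s)=S_n(f_s^{(\nu)},M).
\]
\end{definition}

Since $(m_{ij})$ is triangular and its entries do not involve $n$, the $b_j$ do
not depend on $n$. So the notation $f_s^{(\nu)}$ is consistent for all sizes. By
\eqref{values}, $f_s^{(\nu)}$ vanishes in sizes less than $\nu$, and in size
$\nu$ it is the characteristic function of $\Sym^\nu(\Z_p)$. We shall not need
the values of $b_j$ for $j>\nu$.

For a function $f$ on $\Sym^n(\Q_p)/\Sym^n(\Z_p)$ put
\[
Uf(R)=\sum_{B\in\Sym^n(\Z_p)\bmod p}f\bigl(p^{-1}(R+B)\bigr).
\]

\begin{lemma}\label{lem_U}
The operator $U$ preserves $V_n(s)$. The functions $f_s^{(\nu)}$,
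$0\le\nu\le n$, form a basis of eigenfunctions, with the distinct eigenvalues
\[
\lambda_n(s,\nu)=p^{(n-\nu)(\frac{n+\nu+1}2-s)}.
\]
\end{lemma}

\begin{proof}
Let $f=f_{b,s}$. Clearly $Uf$ satisfies \eqref{inv}. Take $R=A\perp0_j$ with $A$
polar, and write $B=\begin{smatrix}B_1&B_2\\ \tp B_2&B_3\end{smatrix}$
accordingly. The block $p^{-1}(A+B_1)=p^{-1}A(1+A^{-1}B_1)$ is polar, and
$Y=(A+B_1)^{-1}B_2\equiv0\bmod p$. Lemma \ref{lem_block} gives
\[
f\bigl(p^{-1}(R+B)\bigr)
=p^{-(n-j)s}\omega_s(\det A)\,f\bigl(p^{-1}(B_3-\tp B_2Y)\bigr).
\]
The last factor equals $f(p^{-1}B_3)$. By \eqref{values} this is
$p^{-(j-i)s}\psi(\det B_3')\,b_i$ if $B_3\bmod p$ has rank $j-i$. There are
$p^{n(n+1)/2-j(j+1)/2}$ choices of $(B_1,B_2)$, and therefore
\[
Uf(A\perp0_j)=\omega_s(\det A)\,p^{n(n+1)/2-ns}\sum_ib_im_{ij}.
\]
Since $p^{n(n+1)/2-ns}m_{\nu\nu}=\lambda_n(s,\nu)$, the lemma follows.
\end{proof}

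\section{Ramified Siegel series of degenerate matrices}\label{sec_deg}

For $f\in V_n(s)$ and $R_0\in\Sym^{n-1}(\Q_p)$ put
\[
Pf(R_0)=\int_{\Q_p}\int_{\Q_p^{n-1}}f\begin{pmatrix}R_0&x\\ \tp x&r\end{pmatrix}dx\,dr,
\]
so that $S_n(f,N_0\perp0)=S_{n-1}(Pf,N_0)$.

\begin{lemma}\label{lem_P}
We have $Pf=f_{b',s-1}\in V_{n-1}(s-1)$, where
\[
b_j'=\frac{1-p^{j+2-2s}}{1-p^{n+1-2s}}
\int_{\Q_p}\int_{\Q_p^j}f\begin{pmatrix}0_j&x\\ \tp x&r\end{pmatrix}dx\,dr
\qquad(0\le j\le n-1).
\]
\end{lemma}

\begin{proof}
The function $Pf$ satisfies \eqref{inv}, so it suffices to evaluate it at
$A\perp0_j$, where $A$ is polar of size $m=n-1-j$. For $y\in\Q_p^m$ let
$\tau=\mu(y)$, the least power $p^k$, $k\ge0$, for which $p^ky$ is integral. The
vector $(-\tau y,\tau)$ is primitive. So Lemma \ref{lem_block} applies with
$Y=(0,y)\in M_{m,j+1}(\Q_p)$ and $T=1_j\perp\tau$, and gives
\[
f\begin{pmatrix}A&0&Ay\\0&0_j&x\\ \tp yA&\tp x&A[y]+r\end{pmatrix}
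=\omega_s(\det A)\,\mu(y)^{-2s}
f\begin{pmatrix}0_j&\tau x\\ \tau\,\tp x&\tau^2r\end{pmatrix}.
\]
We use $(y,x,r)$ as coordinates on the last column; the Jacobian is $|\det A|$.
Rescaling $x$ by $\tau$ and $r$ by $\tau^2$ contributes $\mu(y)^{j+2}$. Hence
\[
Pf(A\perp0_j)=\omega_{s-1}(\det A)\int_{\Q_p^m}\mu(y)^{j+2-2s}dy
\iint f\begin{pmatrix}0_j&x\\ \tp x&r\end{pmatrix}dx\,dr,
\]
which is $\omega_{s-1}(\det A)\,b_j'$ by \eqref{mu}.
\end{proof}

\begin{proposition}\label{prop_first}
For $0\le\nu\le n$,
\[
S_n^{(\nu)}(\psi,N_0\perp0,s)
=\frac{1-p^{\nu+1-2s}}{1-p^{n+1-2s}}\,S_{n-1}^{(\nu-1)}(\psi,N_0,s-1).
\]
\end{proposition}

\begin{proof}
On symmetric matrices modulo integral ones, $U$ is summation over the fibres of
multiplication by $p$, and $P$ is summation over the fibres of the projection to
the upper left block. These two maps commute, so $UP=PU$. Thus
$Pf_s^{(\nu)}$ lies in the $\lambda_n(s,\nu)$-eigenspace of $U$ on
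$V_{n-1}(s-1)$. By Lemma \ref{lem_U} the eigenvalues on this space are
\[
\lambda_{n-1}(s-1,j)=\lambda_n(s,j+1)\qquad(0\le j\le n-1).
\]
It follows that $Pf_s^{(0)}=0$, and that
$Pf_s^{(\nu)}=b'_{\nu-1}f_{s-1}^{(\nu-1)}$ for $\nu\ge1$. In size $\nu$ the
function $f_s^{(\nu)}$ is the characteristic function of $\Sym^\nu(\Z_p)$. So the
integral in Lemma \ref{lem_P} equals $1$ for $j=\nu-1$, and $b'_{\nu-1}$ is the
asserted factor.
\end{proof}

\section{Recursion formulas of ramified Siegel series}\label{sec_rec}

\subsection{Completing the square}

For $c\in\Q_p^\times$ put $\gamma(c)=1$ if $\ord_pc$ is even, and
$\gamma(c)=\ve_p\chi_p(c)$ if it is odd. This is the Weil index, and it depends
only on the square class of $c$. For $M=\diag(m_1,\dots,m_l)$ put
$\gamma(M)=\prod_i\gamma(m_i)$.

\begin{lemma}\label{lem_Gauss}
If $|c|\ge1$ and $y\in\Q_p$, then
\[
\int_{y+\Z_p}\epi(cz^2)\,dz=
\begin{cases}|c|^{-1/2}\gamma(c)&\text{if $y\in\Z_p$,}\\0&\text{otherwise.}\end{cases}
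\]
\end{lemma}

\begin{proof}
The first case is the classical evaluation of the quadratic Gauss sum modulo a
power of $p$. In the second case the translation $z\mapsto z+c^{-1}$ preserves
the domain and multiplies the integrand by $\epi(2y)\ne1$.
\end{proof}

\begin{proposition}\label{prop_second}
For every $f=f_{b,s}$,
\[
S_n(f,N)-S_n(f,N_0\perp0)=J(N)\,S_{n-1}(f,N_0),
\]
where
\[
J(N)=p^{\frac12d_p(N_0)}\int_{|t_nr|>1}\psi(r)\gamma(rN_0)\,
|r|^{\frac{n-1}2-s}\bigl(\epi(t_nr)-1\bigr)\,dr .
\]
\end{proposition}

\begin{proof}
The left hand side is
\[
\int_{\Q_p}\bigl(\epi(t_nr)-1\bigr)
\biggl(\iint f\begin{pmatrix}R_0&x\\ \tp x&r\end{pmatrix}\epi(N_0R_0)\,dR_0\,dx\biggr)dr .
\]
Only those $r$ with $|t_nr|>1$ contribute. Since $0\le u_i\le u_n$, they satisfy
$|r|>1$ and $|t_ir|>1$ for all $i$. Substitute $x=ry$ and $R_0=B+ry\,\tp y$. The
inner double integral becomes
\[
|r|^{n-1}\int_{\Sym^{n-1}(\Q_p)}\epi(N_0B)\int_{\Q_p^{n-1}}
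f\Bigl((B\perp r)\bigl[\begin{smatrix}1&0\\ \tp y&1\end{smatrix}\bigr]\Bigr)
\prod_{i<n}\epi(t_iry_i^2)\,dy\,dB .
\]
By \eqref{inv}, the value of $f$ here is constant as $y$ runs over a coset of
$\Z_p^{n-1}$. By Lemma \ref{lem_Gauss}, therefore, only the coset $\Z_p^{n-1}$
itself contributes. On it the value of $f$ is $f(B\perp r)=\omega_s(r)f(B)$, by
Lemma \ref{lem_block}. So the last display equals
\[
|r|^{n-1}\omega_s(r)\prod_{i<n}\bigl(|t_ir|^{-1/2}\gamma(t_ir)\bigr)\cdot S_{n-1}(f,N_0),
\]
and the proposition follows.
\end{proof}

\subsection{Evaluation of $J(N)$}

Recall that $(x,y)_p=\chi_p(-1)^{kl}\chi_p(x)^l\chi_p(y)^k$ for $k=\ord_px$ and
$l=\ord_py$. In particular $\psi(x)=(x,p_\psi)_p$. Since
$\ve_p^2=\chi_p(-1)$ and $\gamma(p_\psi)=\ve_\psi^{-1}$, we also get
\begin{equation}\label{Weil}
\gamma(x)\gamma(y)=(x,y)_p\,\gamma(xy),\qquad
\psi(x)\gamma(x)=\ve_\psi\,\gamma(p_\psi x).
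\end{equation}

\begin{lemma}\label{lem_theta}
Let $z=t_nr$. Then $\psi(r)\gamma(rN_0)=\sigma\theta(z)$, where
$\theta(z)=\gamma(-\Delta z)$ for even $n$, and
$\theta(z)=\gamma(\Delta)(z,\Delta)_p$ for odd $n$.
\end{lemma}

\begin{proof}
Let $\Nod$ have size $l$ and determinant $d$, and put $c=(-1)^{(l-1)/2}$. From
$(x,x)_p=(x,-1)_p$ we obtain $\gamma(r)^l=(r,c)_p\gamma(r)$ and
$\prod_{i<j\le l}(t_i,t_j)_p=(d,c)_p\zeta_p(\Nod)$. Hence by \eqref{Weil},
\begin{align*}
\gamma(r\Nod)&=\gamma(r)^l(r,d)_p\,\gamma(d)\prod_{i<j\le l}(t_i,t_j)_p\\
&=\zeta_p(\Nod)\,(rd,c)_p\,\gamma(rd)=\zeta_p(\Nod)\,\gamma(rD_{\Nod}).
\end{align*}
The second identity in \eqref{Weil} now gives
\[
\psi(r)\gamma(r\Nod)=\sigma\,\gamma(p_\psi rD_{\Nod}).
\]
If $n$ is even, then $\Nod=N_0$ and $-\Delta z=4t_n^2p_\psi rD_{N_0}$, so we are
done. If $n$ is odd, then $\Nod=N$ and $p_\psi rD_N=\Delta z$. In this case we
divide both sides by $\gamma(z)$.
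\end{proof}

\begin{proposition}\label{prop_J}
We have $J(N)=-H_n(\psi,N,s)/(1-p^{n+1-2s})$.
\end{proposition}

\begin{proof}
Put $X=p^{\frac{n+1}2-s}$. Writing $t_nr=p^{-k}v$ with $v\in\Z_p^\times$, we have
\[
J(N)=\sigma p^{\frac12d_p(N_0)}X^{u_n}I,\qquad
I=\sum_{k\ge1}X^k\int_{\Z_p^\times}\theta(p^{-k}v)\bigl(\epi(p^{-k}v)-1\bigr)dv .
\]
Let $\rho(v)=\ve_p^{-1}\chi_p(v)$. The only integrals which occur are
\begin{align*}
\int_{\Z_p^\times}\bigl(\epi(p^{-k}v)-1\bigr)dv
&=\begin{cases}-1&k=1,\\-(1-p^{-1})&k\ge2,\end{cases}\\
\int_{\Z_p^\times}\rho(v)\bigl(\epi(p^{-k}v)-1\bigr)dv
&=\begin{cases}p^{-1/2}&k=1,\\0&k\ge2.\end{cases}
\end{align*}
The table lists $\theta(p^{-k}v)$, read off from its definition, and the
resulting sum $I$. The signs $\pm$ do not depend on $v$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|cc|l}
n&a&k\text{ odd}&k\text{ even}&I\\ \hline
\text{even}&0&\xi\rho(v)&1&\xi p^{-1/2}X-(1-p^{-1})X^2/(1-X^2)\\
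\text{even}&1&1&\pm\rho(v)&-X-(1-p^{-1})X^3/(1-X^2)\\
\text{odd}&0&\xi&1&-\xi X-(1-p^{-1})X^2/(1-\xi X)\\
\text{odd}&1&\rho(v)&\pm\rho(v)&p^{-1/2}X
\end{array}
\]
Since $\xi^2=1$ for $a=0$ and $\xi=0$ for $a=1$, these expressions factor as
\[
I=\begin{cases}
-X^{2-a}\,\dfrac{(1-p^{-1}X^2)(1-\xi p^{-1/2}X^{-1})}{(1-X^2)(1-\xi p^{-1/2}X)}
&\text{if $n$ is even,}\\[12pt]
(p^{-1/2}X)^{2-a}\,\dfrac{1-\xi pX^{-1}}{1-\xi X}&\text{if $n$ is odd.}
\end{cases}
\]
Substituting the value of $X$, we get $-(1-X^2)J(N)=H_n(\psi,N,s)$. For odd $n$
we use here that $d_p(N)=d_p(N_0)+u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{prop_second} to $f=f_s^{(\nu)}$, and insert Propositions
\ref{prop_first} and \ref{prop_J}. This gives the formula for large $\re s$. By
induction on $n$, it also shows that every term is a rational function of
$p^{-s}$.
\end{proof}

\begin{remark}
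For $N'=N_0\perp p^2t_n$ we have $J(N')=X^2J(N)$. So Proposition
\ref{prop_second} yields
\[
S_n(f,N')-S_n(f,N)=H_n(\psi,N,s)\,S_{n-1}(f,N_0)
\]
for every $f=f_{b,s}$. For $\psi=\chi_p$ this is the relation of Watanabe
mentioned in the introduction.
\end{remark}

\section{Examples}\label{sec_ex}

In degree one, let $N=\alpha p^u$. Then $\Delta=p_\psi$ and
$\sigma=\ve_\psi\psi(\alpha)$. We obtain $S_1^{(1)}=1$ and $S_1^{(0)}=J(N)$, that
is,
\begin{align*}
S_1^{(0)}(\chi_0,N,s)&=-p^{(1-s)(u+1)}\,\frac{1-p^{-s}}{1-p^{1-s}},\\
S_1^{(0)}(\chi_p,N,s)&=\ve_p\chi_p(\alpha)\,p^{(1-s)(u+1)-1/2}.
\end{align*}
The second value agrees with \cite[\S5]{Gu2}.

Next take $\psi=\chi_0$ and $b=(1,\dots,1)$ in any degree. Then
$f=\delta^{-s}$, and $S_n(f,N)$ is the ordinary Siegel series $S_n(N,s)$. The
number $\delta(R)$ is the largest absolute value of a minor of $R$, the empty
minor included. By \eqref{mu}, the integral in Lemma \ref{lem_P} is therefore
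\[
\int_{\Q_p^j}\int_{\Q_p}\max\bigl(\mu(x)^2,|r|\bigr)^{-s}dr\,dx
=\frac{1-p^{-s}}{1-p^{1-s}}\cdot\frac{1-p^{2-2s}}{1-p^{j+2-2s}}.
\]
Thus $b_j'$ is independent of $j$, and Propositions \ref{prop_second} and
\ref{prop_J} give
\[
S_n(N,s)=\frac{(1-p^{-s})(1+p^{1-s})}{1-p^{n+1-2s}}S_{n-1}(N_0,s-1)
-\frac{H_n(\chi_0,N,s)}{1-p^{n+1-2s}}S_{n-1}(N_0,s).
\]
This is Katsurada's recursion \cite[Theorem 4.1]{Kat} for odd $p$, written for
the full series and obtained here without the functional equation.

\begin{thebibliography}{Wat2}

\bibitem[Ch]{Ch} R.~C.~Chen, \emph{Co-rank $1$ arithmetic Siegel--Weil I: Local
non-Archimedean}, arXiv:2405.01426.

\bibitem[CY]{CY} S.~Cho and T.~Yamauchi, \emph{A reformulation of the Siegel
series and intersection numbers}, Math. Ann. \textbf{377} (2020), 1757--1826.

\bibitem[FE]{FE} \emph{Functional equations for local density polynomials,
intertwining operators and local gamma factors}, preprint (2026),
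arXiv:2612.15718.

\bibitem[Gu1]{Gu1} K.~Gunji, \emph{On the functional equations of Siegel
Eisenstein series of an odd prime level $p$}, arXiv:2306.10696.

\bibitem[Gu2]{Gu2} K.~Gunji, \emph{Recursion formulas for the Fourier
coefficients of Siegel Eisenstein series of an odd prime level},
arXiv:2504.17245.

\bibitem[Ik1]{Ik1} T.~Ikeda, \emph{On the theory of Jacobi forms and
Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ.
\textbf{34} (1994), 615--636.

\bibitem[Ik2]{Ik2} T.~Ikeda, \emph{On the functional equation of the Siegel
series}, J. Number Theory \textbf{172} (2017), 44--62.

\bibitem[Kat]{Kat} H.~Katsurada, \emph{An explicit formula for Siegel series},
Amer. J. Math. \textbf{121} (1999), 415--452.

\bibitem[Ki]{Ki} Y.~Kitaoka, \emph{Dirichlet series in the theory of Siegel
modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.

\bibitem[SH]{SH} F.~Sato and Y.~Hironaka, \emph{Local densities of
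representations of quadratic forms over $p$-adic integers (the non-dyadic
case)}, J. Number Theory \textbf{83} (2000), 106--136.

\bibitem[Shi]{Shi} G.~Shimura, \emph{Confluent hypergeometric functions on tube
domains}, Math. Ann. \textbf{260} (1982), 269--302.

\bibitem[Wal]{Wal} L.~H.~Walling, \emph{Hecke eigenvalues and relations for
Siegel Eisenstein series of arbitrary degree, level, and character},
arXiv:1412.4588.

\bibitem[Wat1]{Wat1} M.~Watanabe, \emph{On the calculation of the ramified
Siegel series}, arXiv:2302.04429.

\bibitem[Wat2]{Wat2} M.~Watanabe, \emph{On the ramified Siegel series}, thesis,
Kyoto University.

\bibitem[Ya]{Ya} T.~Yang, \emph{An explicit formula for local densities of
quadratic forms}, J. Number Theory \textbf{72} (1998), 309--356.

\end{thebibliography}

\end{document}
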